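\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Prob}{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The dimension of random graph orders]{Sharp asymptotics for the dimension of random graph orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic dimension of the random graph order $P_{n,p}$, closing a gap left by Bollob\'as and Brightwell in 1997. They placed it between $1$ and $\sqrt{4/3}$ times $\sqrt{\log n/\log(1/q)}$, where $q=1-p$, under the assumption that $p\log\log n\to\infty$. We prove that the correct constant is $1$, and that the resulting formula holds whenever $p\log n\to\infty$ and $q=n^{-o(1)}$.

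The upper bound rests on an extremal theorem for arbitrary posets. We show that a poset of dimension $d$ has at least $(1-o(1))d^2$ incomparable pairs, which is best possible, and that nearly this many pairs lie inside a bounded number of antichains.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

In \cite{BE}, Barak and Erd\H{o}s introduced the model now known as the {\it random graph order} $P_{n,p}$. Each pair $i<j$ in $[n]:=\{1,\dots,n\}$ is joined by an edge independently with probability $p$, and $i$ lies below $j$ in the order if there is an increasing path from $i$ to $j$. We write
\[
q:=1-p=e^{-s},\qquad d_*:=\sqrt{\frac{\log n}{s}}.
\]
The parameter $p$ may depend on $n$, and an event holds {\it with high probability} if its probability tends to $1$ as $n\to\infty$.

The {\it width} of a finite poset is the largest size of an antichain. Its {\it dimension} is the least number of linear extensions whose intersection is the given order. For fixed $p$, Barak and Erd\H{o}s showed that the width of $P_{n,p}$ is $(\sqrt2+o(1))d_*$ with high probability. The dimension is harder to find, because large dimension is not certified by any one type of configuration. It was first studied by Albert and Frieze \cite{AF}, and Bollob\'as and Brightwell later obtained the following bounds.

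\begin{theorem*}[Bollob\'as and Brightwell \cite{BB}]
Let $\varepsilon>0$, and let $p$ be bounded away from $1$. If $p\log\log n\to\infty$, then with high probability
\[
(1-\varepsilon)\,d_*\leq \dim P_{n,p}\leq (1+\varepsilon)\sqrt{\tfrac43}\;d_*.
\]
If instead $p\log n\to0$ and $p\geq(\log n)/n$, then with high probability $\dim P_{n,p}$ lies between two positive constant multiples of $p^{-1}$.
\end{theorem*}

The sparse case $p=O(1/n)$ has since been investigated by Gao and Kumar \cite{GK}, but to our knowledge the first pair of bounds has not been improved, even for $p=1/2$. This leaves two problems.
\begin{itemize}
\item Does $\dim P_{n,p}/d_*$ converge for fixed $p$, and if so, to what constant?
\item What is the dimension when $p$ lies between $1/\log n$ and $1/\log\log n$?
\end{itemize}
Our main result settles the first problem, and settles the second whenever $p\log n\to\infty$.

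\begin{theorem}\label{T:main}
Suppose that $p\log n\to\infty$ and $q=n^{-o(1)}$. Then with high probability
\[
\dim P_{n,p}=\big(1+o(1)\big)\sqrt{\frac{\log n}{\log(1/q)}}.
\]
\end{theorem}

\begin{remark}
The condition on $q$ says only that $d_*\to\infty$. The formula fails when $p\log n\to0$ and $p\geq(\log n)/n$, since then $p^{-1}/d_*\to\infty$.
\end{remark}

The constant in Theorem \ref{T:main} comes from an extremal problem. The {\it standard example} $S_d$ consists of two antichains $\{x_1,\dots,x_d\}$ and $\{y_1,\dots,y_d\}$, with $x_i<y_j$ exactly when $i\neq j$. For $d\geq2$ it has dimension $d$, and it has $d^2$ incomparable pairs. We show that no poset of dimension $d$ has substantially fewer. For the application we need a stronger statement, in which the pairs can be described with little information. A family of sets {\it covers} a pair of distinct elements if one of the sets contains both.

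\begin{theorem}\label{T:extremal}
For every $\varepsilon>0$ there is an integer $M$ with the following property. If $d\geq M$ is an integer, then every finite poset of dimension at least $d$ contains at most $M$ antichains, each of size at most $2d$, that together cover at least $(1-\varepsilon)d^2$ pairs.
\end{theorem}

\begin{corollary}
The least number of incomparable pairs in a poset of dimension $d$ is $(1+o(1))d^2$ as $d\to\infty$.
\end{corollary}

The proof of Theorem \ref{T:extremal} has two parts. We begin with the classical division of a poset into the elements below and above a maximum antichain, as in Trotter's work \cite{Tro75}. Spending one linear extension on each chain of these two parts gives the constant $3/4$ in place of $1$. We improve this by handling two chains and one further element with only two extensions. The resulting factor $2/3$ appears in work of Bir\'o, Hamburger, P\'or, and Trotter \cite{BHPT}, in the case where both parts are antichains.

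For a general poset this saving can be blocked, either by long chains or by incomparable pairs that straddle the antichain. The second part of the proof shows that each obstruction produces a set that can be removed with a single extension and that meets many incomparable pairs. Two potential functions then compare the extensions spent with the pairs removed.

The lower bound in Theorem \ref{T:main} needs a separate construction when $p$ is small. The estimates of Erd\H{o}s, Kierstead, and Trotter \cite{EKT} show that two antichains of size $d$ joined at random with density $p$ have dimension $(1-o(1))d$, provided that $p\log d\to\infty$. We avoid this restriction by building $S_d$ itself, with its comparabilities routed through $o(d)$ auxiliary vertices.

Section \ref{S:ext} contains the constructions of linear extensions, and Section \ref{S:weights} contains the removal argument. These are combined in Section \ref{S:extremal} to prove Theorem \ref{T:extremal}. The lower and upper bounds of Theorem \ref{T:main} follow in Sections \ref{S:lower} and \ref{S:upper}.

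\section{Linear extensions}\label{S:ext}

\subsection{Definitions and notation}
All posets are finite, and $x\parallel y$ means that $x$ and $y$ are incomparable. We use Hall's marriage theorem, as well as Dilworth's theorem that a poset of width $a$ can be partitioned into $a$ chains. We also use two elementary facts: dimension does not increase on passing to a subposet, and the dimension of a linear sum is the largest dimension of a summand (see \cite{Tro92}).

A linear extension {\it raises} an element $x$ if it places $x$ after every element incomparable to $x$. It {\it lowers} $x$ if it places $x$ before every such element. We say that it raises or lowers a set if it does so for each member. The following fact is classical \cite{Hir}.

\begin{lemma}\label{L:chain}
Every chain is raised by some linear extension, and is lowered by some linear extension. In particular, the dimension of a poset is at most its width.
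\end{lemma}

\begin{proof}
Given a chain $C$, sort the elements $z$ by the value of $|\{c\in C:c\leq z\}|$, and break ties using any linear extension. The result raises $C$. Lowering is dual, and the last assertion follows from Dilworth's theorem.
\end{proof}

In this section and the next we fix a poset $P$ and a maximal antichain $A$. Let $D$ be the set of elements strictly below some element of $A$, and let $U$ be the set of elements strictly above some element of $A$. Then $D,A,U$ partition $P$, the set $D$ is a down-set, and $U$ is an up-set. For $Y\subseteq D\cup U$ we put $Y_D:=Y\cap D$ and $Y_U:=Y\cap U$.

\begin{definition}
An ordered pair $(z,z')$ of incomparable elements is {\it required for $Y$} if
\[
(z,z')\in\big((D\cup A)\times Y_D\big)\cup\big(Y_U\times(A\cup U)\big)\cup\big(Y_U\times Y_D\big).
\]
A linear extension {\it serves} $(z,z')$ if it places $z$ before $z'$. Let $T(Y)$ be the least number of linear extensions of $P$ that together serve all pairs required for $Y$.
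\end{definition}

The incomparable pairs that are not required for $D\cup U$ lie in $(D\cup A)\times(A\cup U)$. They are served by two extensions that list $D$, then $A$, then $U$, using opposite orders on $A$. Hence
\begin{equation}\label{E:dimT}
\dim P\leq T(D\cup U)+2.
\end{equation}

\begin{definition}
A {\it bundle} is a set $B\subseteq D\cup U$ such that $B_D$ and $B_U$ are chains, possibly empty, and every element of $B_D$ is incomparable to every element of $B_U$.
\end{definition}

When both chains are nonempty, the last condition is equivalent to $\min B_D\parallel\max B_U$.

\begin{lemma}\label{L:bundle}
If $B\subseteq Y$ is a bundle, then $T(Y)\leq T(Y\setminus B)+1$.
\end{lemma}

\begin{proof}
Let $W$ consist of the elements that are not greater than or equal to any element of $B_D$. This is a down-set containing $B_U$. List $W$ so as to lower $B_U$, and then list $P\setminus W$ so as to raise $B_D$. The resulting extension of $P$ lowers $B_U$ and raises $B_D$. It therefore serves every pair that is required for $Y$ but not for $Y\setminus B$.
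\end{proof}

\subsection{Sharing extensions between chains}
Let $\kappa(Y)$ be the least size of a subset of $Y$ that meets every incomparable pair in $Y_U\times Y_D$. The aim of this subsection is the following bound.

\begin{proposition}\label{P:static}
If $Y_D$ and $Y_U$ have widths $a$ and $b$, then
\[
T(Y)\leq 1+\max\left\{\frac{|Y|}{2},\ \max(a,b)+\kappa(Y),\ \frac{2a+2b+\kappa(Y)}{3}\right\}.
\]
\end{proposition}

The saving over $a+b$ comes from the next construction.

\begin{lemma}\label{L:share}
Let $C\subseteq D$ and $C'\subseteq U$ be chains, and let $x\in D\cup U$. There are two linear extensions of $P$ with the following properties.
\begin{enumerate}
\item The first raises $x$ if $x\in D$, and lowers $x$ if $x\in U$.
\item Together they serve all incomparable pairs in $(D\cup A)\times C$ and in $C'\times(A\cup U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W:=\{z:z\not\geq x\}$ if $x\in D$, and $W:=\{z:z\leq x\}$ if $x\in U$. Put $V:=D\cup(A\setminus W)$. Both $W$ and $V$ are down-sets.

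The first extension lists $W$ so as to raise $C\cap W$, and then lists $P\setminus W$ so as to lower $C'\setminus W$. It satisfies (1), and it serves all incomparable pairs in $W\times C$ and in $C'\times(P\setminus W)$.

The second extension lists $V$ so as to raise $C$, and then lists $P\setminus V$ so as to lower $C'$. Since
\[
(D\cup A)\setminus W\subseteq V\qquad\text{and}\qquad (A\cup U)\cap W\subseteq P\setminus V,
\]
it serves the remaining pairs in (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:static}]
Write $\kappa=\kappa(Y)$, and let $Z$ be a set that attains this minimum. Partition $Y_D$ into $a$ chains and $Y_U$ into $b$ chains. Let $\sigma$ be the number of these chains that have only one element, so that $\sigma\geq2(a+b)-|Y|$.

Call one of the chains {\it clean} if it avoids $Z$. There are at least $a-\kappa$ clean chains in $D$, at least $b-\kappa$ in $U$, and at least $a+b-\kappa$ altogether. Set
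\[
g:=\max\left(0,\ \left\lfloor\min\left\{\frac\sigma2,\ a-\kappa,\ b-\kappa,\ \frac{a+b-\kappa}{3}\right\}\right\rfloor\right).
\]
Consider three families: the one-element chains, the clean chains in $D$, and the clean chains in $U$. Each has at least $g$ members, the union of any two has at least $2g$, and the union of all three has at least $3g$. By Hall's theorem we can arrange $3g$ distinct chains into $g$ triples, each having a representative of every family.

For each triple, take the two extensions from Lemma \ref{L:share}. For each other chain, take one extension that raises it if it lies in $D$ and lowers it if it lies in $U$. This gives $a+b-g$ extensions, which serve all required pairs outside $Y_U\times Y_D$. A required pair in $Y_U\times Y_D$ has a member in $Z$. That member is in no clean chain, so one of our extensions raises it (if it is in $D$) or lowers it (if it is in $U$). Thus this pair is also served. Hence $T(Y)\leq a+b-g$, which gives the stated bound.
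\end{proof}

\section{Weight estimates}\label{S:weights}

\subsection{Parameters and saturated graphs}
Fix $K\geq1$ and $0<\gamma<1$, and define
\begin{equation}\label{E:param}
\beta:=\frac{\gamma}{6K},\qquad \Lambda:=3K\left(\frac K\beta+2\right)+1,\qquad \delta:=\frac{\beta^2}{4\Lambda}.
\end{equation}
Let $d\geq K/\delta$. Note that $\delta\leq\gamma^2/6$ and $\gamma d\geq\beta d\geq2$.

Throughout this section $X\subseteq D\cup U$ is a set with $|X|\leq Kd$, such that no chain in $X_D$ or in $X_U$ has more than $K$ elements.

\begin{definition}
A graph $H$ on $X$ is {\it saturated} if the following hold.
\begin{enumerate}
\item Each edge joins two incomparable elements of $X_D$ or two incomparable elements of $X_U$.
\item Each antichain in $X_D$ or in $X_U$ contains at most $\delta d^2$ nonadjacent pairs.
\end{enumerate}
\end{definition}

Fix a saturated graph $H$, and let $e(Y)$ be the number of its edges inside $Y\subseteq X$. We will prove the following estimate.

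\begin{proposition}\label{P:sqrt}
We have $T(X)\leq\sqrt{2e(X)}+5\gamma d$.
\end{proposition}

For $z\in Y\subseteq X$, let $r_Y(z)$ be the number of neighbors of $z$ in $Y$. The {\it weight} of a bundle $B\subseteq Y$ is $r_Y(B):=\sum_{z\in B}r_Y(z)$. A bundle contains no edge of $H$, so
\begin{equation}\label{E:remove}
e(Y\setminus B)=e(Y)-r_Y(B).
\end{equation}

\subsection{Bundles of large weight}
The quantities $|Y|$ and $\kappa(Y)$ in Proposition \ref{P:static} are both controlled by the weights of bundles.

\begin{lemma}\label{L:heavy}
Let $Y\subseteq X$, and let $a$ be the width of $Y_D$. Suppose that $m\geq0$, and that $r_Y(B)\leq m$ for every bundle $B\subseteq Y$ containing an element $x\in D$ with $r_Y(x)\geq a-\gamma d$. Then
\[
|Y_D|\leq m+\gamma d\qquad\text{and}\qquad a+\kappa(Y)\leq m+\gamma d.
\]
The same statement holds with $U$ in place of $D$.
\end{lemma}

\begin{proof}
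By duality it suffices to treat $D$. Put $\Delta:=\beta d$, so that $\gamma d=6K\Delta$. For $z\in Y$, let $w(z)$ be the least multiple of $\Delta$ that is at least $r_Y(z)+\Delta$, and extend $w$ additively to sets. A bundle has at most $2K$ elements, and hence
\begin{equation}\label{E:round}
w(B)\leq r_Y(B)+4K\Delta.
\end{equation}

Let $S$ be an antichain of size $a$ in $Y_D$. The rest of $Y_D$ splits into the set $D^+$ of elements above some member of $S$ and the set $D^-$ of elements below some member of $S$. For $z\in D^+$, let $h(z)$ be the largest value of $w$ on a chain in $D^+$ with least element $z$. For $z$ in $D^-$ or in $Y_U$, let $h(z)$ be the largest value of $w$ on a chain in that same set with greatest element $z$. Define the interval
\[
J(z):=\big(h(z)-w(z),\,h(z)\big].
\]
Within each of $D^+$, $D^-$ and $Y_U$, distinct comparable elements have disjoint intervals. For $x\in S$, let $h^\pm(x)$ be the largest value of $h(z)$ over the $z\in D^\pm$ comparable to $x$, or $0$ if there is no such $z$.

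Every $h(z)$ is a positive multiple of $\Delta$ not exceeding $K(Kd+2\Delta)$. For each such multiple $\ell$, the three sets
\begin{align*}
F^\pm_\ell&:=\{z\in D^\pm:\ell\in J(z)\}\cup\{x\in S:h^\pm(x)<\ell\},\\
F^U_\ell&:=\{z\in Y_U:\ell\in J(z)\}
\end{align*}
are antichains. Together with $S$ they form a family of at most $\Lambda$ antichains. Call two elements, possibly equal, {\it companions} if some member of this family contains both.

Call $z\in Y$ {\it good} if it has at most $r_Y(z)+\Delta$ companions, and {\it bad} otherwise. Let $G$ be the set of good elements. By saturation there are at most $\Lambda\delta d^2=\Delta^2/4$ nonadjacent pairs of distinct companions. Each bad element is in more than $\Delta-1\geq\Delta/2$ such pairs. It follows that at most $\Delta$ elements are bad.

We claim that for each $R\in\{D^+,D^-,Y_U\}$ and each $\theta\geq0$,
\begin{equation}\label{E:count}
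\big|\{z\in R\cap G:h(z)\leq\theta\}\big|\leq\theta.
\end{equation}
We use induction on the size of the set on the left. If it is nonempty, choose a member $z$ with $h(z)$ as large as possible. Every $z'\in R$ with $h(z')\in J(z)$ is a companion of $z$, as is seen by taking $\ell=h(z')$. There are therefore at most $w(z)$ such elements. The other members of the set satisfy $h(z')\leq h(z)-w(z)$, and by induction there are at most $h(z)-w(z)$ of them. This proves \eqref{E:count}.

If $S$ has no good element, then $a\leq\Delta$. In that case $\kappa(Y)\leq|Y_D|\leq K\Delta$ by Dilworth's theorem, and both conclusions hold. Assume from now on that $S\cap G\neq\emptyset$.

Let $x\in S\cap G$. Its companions include all of $S$, as well as every $z\in D^\pm$ with $h(z)>h^\pm(x)$. In particular $r_Y(x)\geq a-\Delta$, so the hypothesis applies to every bundle containing $x$. Counting these companions and applying \eqref{E:count} to the other elements gives
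\begin{align}
a+|D^+\cap G|&\leq w(x)+h^+(x),\label{E:upper}\\
a+|D^+\cap G|+|D^-\cap G|&\leq w(x)+h^+(x)+h^-(x)\leq m+4K\Delta.\label{E:both}
\end{align}
The last inequality follows from \eqref{E:round}, since $w(x)+h^+(x)+h^-(x)$ is the value of $w$ on a chain through $x$. Adding the bad elements, we obtain $|Y_D|\leq m+(4K+1)\Delta$. This is the first conclusion.

For the second, set
\[
\theta:=m+4K\Delta-a-|D^+\cap G|,
\]
which is nonnegative by \eqref{E:both}. Let $Z$ be the set of $y\in Y_U$ that are incomparable to some $x\in S\cap G$. For such $y$ and $x$, any chain in $Y_U$ with greatest element $y$ and any chain in $Y_D$ with least element $x$ together form a bundle. Therefore
\[
h(y)+w(x)+h^+(x)\leq m+4K\Delta,
\]
and \eqref{E:upper} gives $h(y)\leq\theta$. By \eqref{E:count} we have $|Z\cap G|\leq\theta$.

Let $D_0$ consist of the elements of $D^-\cup S$ that are not less than or equal to any member of $S\cap G$. Any antichain in $D_0$ remains an antichain when $S\cap G$ is added to it. Thus $D_0$ has width at most $|S\setminus G|\leq\Delta$, and so $|D_0|\leq K\Delta$.

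Finally, $D^+\cup D_0\cup Z$ meets every incomparable pair $(y,c)\in Y_U\times Y_D$. Indeed, if $c\notin D^+\cup D_0$, then $c\leq x$ for some $x\in S\cap G$. Since $y\parallel c$, we also have $y\parallel x$, and hence $y\in Z$. We conclude that
\[
\kappa(Y)\leq|D^+\cap G|+\theta+\Delta+K\Delta=m-a+(5K+1)\Delta.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{P:sqrt}}
For $Y\subseteq X$, let $a=a(Y)$ and $b=b(Y)$ be the widths of $Y_D$ and $Y_U$, and define
\[
t=t(Y):=\sqrt{2e(Y)+5\gamma^2d^2},\qquad \tau=\tau(Y):=\sqrt{t^2-a^2-b^2}.
\]
An antichain $S$ in $X_D$ or $X_U$ has $|S|\leq Kd\leq\delta d^2$, so saturation gives $|S|^2\leq2e(S)+3\delta d^2$. It follows that $a^2+b^2\leq2e(Y)+\gamma^2d^2$. Thus $\tau$ is well defined, and
\begin{equation}\label{E:tau}
\tau\geq2\gamma d\geq4.
\end{equation}
We remove bundles in two stages, using Lemma \ref{L:bundle} at each step.

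\medskip\noindent{\it First stage.}
Start with $Y=X$, and repeatedly remove a bundle $B$ with $r_Y(B)\geq t(Y)$. By \eqref{E:remove}, each removal reduces $t^2$ by at least $2t$, and so reduces $t$ by at least $1$. We end with a set $Y_1$ for which, writing $t_1:=t(Y_1)$,
\begin{equation}\label{E:stuck}
r_{Y_1}(B)<t_1\quad\text{for every bundle }B\subseteq Y_1,
\end{equation}
and $T(X)\leq t(X)-t_1+T(Y_1)$. Since $t(X)\leq\sqrt{2e(X)}+\sqrt5\,\gamma d$ and $\gamma d\geq2$, it is enough to prove that
\begin{equation}\label{E:goal}
T(Y_1)\leq t_1+2\gamma d+1.
\end{equation}

Consider $Y=Y_1$, and assume by duality that $a\geq b$. Applying Lemma \ref{L:heavy} to both sides with $m=t$ gives
\[
\frac{|Y|}{2}\leq t+\gamma d,\qquad a+\kappa(Y)\leq t+\gamma d.
\]
If $a+2b\leq2t$, then also $2a+2b+\kappa(Y)\leq3t+\gamma d$, and \eqref{E:goal} follows from Proposition \ref{P:static}.

We may therefore suppose that $a+2b>2t$. Then $2a\tau\leq b^2$, since otherwise the inequality of arithmetic and geometric means would give
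\[
4t^2>a^2+4b^2+\left(3a^2+\frac{b^4}{a^2}\right)\geq(a+2b)^2.
\]
Consequently $a+\tau\leq t$ and $2\tau\leq b$. Moreover,
\[
(a+b-\tau)^2-t^2=2ab-2\tau(a+b)\geq b(a-b)\geq0.
\]
Thus $Y_1$ satisfies
\begin{equation}\label{E:inv}
\min(a,b)\geq2\tau,\qquad a+b-\tau\geq t_1.
\end{equation}
Now introduce the second potential
\[
\Psi(Y):=\max\left\{\max(a,b)+\tau,\ \frac{2a+2b+\tau}{3}\right\}.
\]
The bound $a+\tau\leq t$ and the Cauchy--Schwarz inequality show that $\Psi(Y_1)\leq t_1$.

\medskip\noindent{\it Second stage.}
Call a bundle $B\subseteq Y$ {\it efficient} if one of the following holds:
\begin{itemize}
\item $r_Y(B)\geq a+\tau$, and removing $B$ does not change $b$;
\item $r_Y(B)\geq b+\tau$, and removing $B$ does not change $a$.
\end{itemize}
We claim that removing an efficient bundle preserves \eqref{E:inv} and reduces $\Psi$ by at least $1$. By symmetry, consider a bundle of the first kind. Its removal reduces $a$ by $0$ or $1$. Let $\tau'$ be the new value of $\tau$. If $a$ is unchanged, then by \eqref{E:remove} and \eqref{E:inv},
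\[
(\tau')^2\leq\tau^2-2a-2\tau\leq\tau^2-6\tau,
\]
so $\tau'\leq\tau-3$. If $a$ falls by $1$, then
\[
(\tau')^2\leq\tau^2-2a-2\tau+(2a-1),
\]
so $\tau'\leq\tau-1$. The claim follows in both cases.

Starting from $Y_1$, remove efficient bundles until none remains. The final set $Y$ satisfies \eqref{E:inv}, and
\begin{equation}\label{E:second}
T(Y_1)\leq t_1-\Psi(Y)+T(Y).
\end{equation}
Let $S'$ be an antichain of size $b$ in $Y_U$, and put
\[
E:=\{y\in S':r_Y(y)<b-\gamma d\},\qquad Y^\circ:=Y\setminus E.
\]
Each member of $E$ is nonadjacent to more than $\gamma d-1\geq\gamma d/2$ other members of $S'$. Saturation therefore gives $|E|\leq4\delta d/\gamma\leq\gamma d$.

Let $B\subseteq Y^\circ$ be a bundle containing some $x\in D$ with $r_{Y^\circ}(x)\geq a-\gamma d$. If $B$ met $S'$, then \eqref{E:tau} and \eqref{E:inv} would give
\[
r_{Y_1}(B)\geq a+b-2\gamma d\geq a+b-\tau\geq t_1,
\]
contrary to \eqref{E:stuck}. So removing $B$ from $Y$ does not change $b$. As $B$ is not efficient, we have $r_{Y^\circ}(B)\leq r_Y(B)<a+\tau$.

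We may now apply Lemma \ref{L:heavy} to $Y^\circ$ with $m=a+\tau$. Since $Y^\circ_D=Y_D$, this yields
\[
|Y_D|\leq a+\tau+\gamma d,\qquad \kappa(Y)\leq\kappa(Y^\circ)+|E|\leq\tau+2\gamma d.
\]
The dual argument gives $|Y_U|\leq b+\tau+\gamma d$. Proposition \ref{P:static} now shows that $T(Y)\leq\Psi(Y)+2\gamma d+1$. Together with \eqref{E:second}, this proves \eqref{E:goal}. \qed

\section{Proof of Theorem \ref{T:extremal}}\label{S:extremal}

Assume that $\varepsilon<1$. Put $\gamma:=\varepsilon/10$ and $K:=8\gamma^{-3}$, define $\delta$ by \eqref{E:param}, and let $M:=\lceil K^2/\delta\rceil+1$. Suppose that $\dim P\geq d\geq M$, and let $A$ be a maximum antichain of $P$. Lemma \ref{L:chain} gives $|A|\geq d$. If $|A|\geq2d$, then any $2d$ of its elements already cover at least $d^2$ pairs. We may thus assume that every antichain has fewer than $2d$ elements.

Choose a maximal family of pairwise disjoint antichains of size at least $\gamma d$, each contained in $D$ or in $U$. Each one covers at least $\gamma^2d^2/4$ pairs. If there are at least $4\gamma^{-2}$ of them, then $\lceil4\gamma^{-2}\rceil\leq M$ of them suffice for the theorem.

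Otherwise their union has at most $8\gamma^{-2}d$ elements. By maximality, the remaining parts of $D$ and of $U$ each have width less than $\gamma d$, so we can remove them using at most $2\gamma d$ chains. Next, remove chains in $D$ or in $U$ having more than $K$ elements for as long as possible. This takes at most $\gamma d$ steps. The set $X$ that is left satisfies the assumptions of Section \ref{S:weights}, and Lemma \ref{L:bundle} gives
\[
T(D\cup U)\leq T(X)+3\gamma d.
\]

We construct a saturated graph on $X$ greedily. Begin with no edges. Whenever an antichain in $X_D$ or $X_U$ contains more than $\delta d^2$ nonadjacent pairs, add all of its pairs as edges. Since $|X|\leq Kd$, this process uses at most $K^2/\delta$ antichains. By \eqref{E:dimT} and Proposition \ref{P:sqrt},
\[
d\leq\sqrt{2e(X)}+8\gamma d+2\leq\sqrt{2e(X)}+9\gamma d.
\]
The antichain $A$ is disjoint from $X$. Hence $A$ and the antichains just used cover at least
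\[
\binom d2+\frac{(1-9\gamma)^2d^2}{2}\geq(1-10\gamma)d^2=(1-\varepsilon)d^2
\]
pairs. \qed

\section{Lower bound}\label{S:lower}

We return to $P_{n,p}$. Since $p^{-1}\leq1+s^{-1}$, the hypotheses of Theorem \ref{T:main} imply that
\begin{equation}\label{E:scales}
d_*\to\infty,\qquad d_*=o(\log n),\qquad s^{-1}\leq p^{-1}=o(d_*).
\end{equation}
The order induced on an interval of $[n]$ depends only on the edges inside that interval. It is therefore enough to build a standard example in a short interval with sufficiently large probability.

\begin{lemma}\label{L:plant}
Let $h\geq2$ be an integer, and set
\[
d:=h^3,\qquad \ell:=\left\lceil\frac{e}{ph}\right\rceil,\qquad m:=h\ell,\qquad v:=6(m+h).
\]
The order on a given interval of length $2d+v$ contains $S_d$ as a subposet with probability at least
\[
p^{3h^2}q^{\,d^2+v(2d+v)}.
\]
\end{lemma}

\begin{proof}
Divide the interval, from left to right, into blocks
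\[
Q,\quad X_1,R_1,R_1',X_1',\quad X_2,R_2,R_2',X_2',\quad X_3,R_3,R_3',X_3',\quad Q',
\]
where $|Q|=|Q'|=d$, $|X_j|=|X_j'|=m$, and $|R_j|=|R_j'|=h$. Label the vertices of each $R_j$ and each $R_j'$ by $[h]$. A {\it wiring} is a set of edges obtained as follows.
\begin{enumerate}
\item For each $j$, divide $X_j$ into $h$ classes of size $\ell$, labeled by $[h]$. From each vertex of class $i$ draw one edge to the right, ending either in the same class or at vertex $i$ of $R_j$.
\item Choose a bijection $\varphi=(\varphi_1,\varphi_2,\varphi_3):Q\to[h]^3$. For each $x\in Q$ and each $j$, join $x$ to one vertex of class $\varphi_j(x)$ in $X_j$.
\item Carry out the mirror images of (1) and (2) on the blocks $R_j'$, $X_j'$ and $Q'$, with a bijection $\varphi':Q'\to[h]^3$.
\item For each $j$ and all $i\neq i'$, join vertex $i$ of $R_j$ to vertex $i'$ of $R_j'$.
\end{enumerate}
In a wiring, there is an increasing path from $x\in Q$ to $y\in Q'$ through $R_j$ if and only if $\varphi_j(x)\neq\varphi_j'(y)$.

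To each wiring associate the following event. The edges having an endpoint among the $v$ middle vertices are exactly those of the wiring, when attention is restricted to the interval. There are no edges inside $Q$ or inside $Q'$, and no edges $xy$ with $\varphi(x)=\varphi'(y)$. On this event $Q$ and $Q'$ are antichains, and $x<y$ exactly when $\varphi(x)\neq\varphi'(y)$. Thus $Q\cup Q'$ is a copy of $S_d$.

Each event prescribes at most $6m+6d+3h^2$ edges and at most $d^2+v(2d+v)$ nonedges. The edges of a wiring determine all the choices in (1)--(3), so different choices give disjoint events.

In (1) there are $m!/(\ell!)^h$ ways to choose the classes of $X_j$. Within a class, the $i$-th vertex from the right has $i$ choices for its edge. This gives $m!$ choices for each $j$. In (2) there are $d!\,\ell^{3d}$ choices. The total probability is therefore at least
\[
\big(m!\,p^m\big)^6\,\big(d!\,\ell^{3d}p^{3d}\big)^2\,p^{3h^2}q^{\,d^2+v(2d+v)}.
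\]
Since $mp\geq e$, we have $m!\,p^m\geq(mp/e)^m\geq1$ and $d!\,\ell^{3d}p^{3d}\geq(m^3p^3/e)^d\geq1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:main}]
Fix $0<\varepsilon<1$, and apply Lemma \ref{L:plant} with $h:=\lfloor((1-\varepsilon)d_*)^{1/3}\rfloor$. By \eqref{E:scales},
\[
d=(1-\varepsilon+o(1))d_*,\qquad v=O(p^{-1}+h)=o(d_*),\qquad h^2\log p^{-1}=o(\log n).
\]
As $q^{d_*^2}=n^{-1}$, each interval of length $2d+v$ contains $S_d$ with probability at least $n^{-(1-\varepsilon)^2-o(1)}$. There are $n^{1-o(1)}$ disjoint such intervals, and their orders are independent. With high probability one of them contains $S_d$, and then $\dim P_{n,p}\geq d$.
\end{proof}

\section{Upper bound}\label{S:upper}

\subsection{Localization}
Both remaining estimates involve the product $\eta:=\prod_{i\geq1}(1-q^i)$. Comparing a sum with an integral gives
\begin{equation}\label{E:eta}
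-\log\eta\leq-\frac1s\int_0^\infty\log\left(1-e^{-z}\right)dz=\frac{\pi^2}{6s}
\end{equation}
(this is also the case $k=1$ of the lower bound in Theorem 1.2 of \cite{BM}). By \eqref{E:scales} we have $\eta=n^{-o(1)}$.

A {\it post} is an element that is comparable to all others. We use the decomposition of a random graph order at its posts, as in \cite{ABBJ}.

\begin{lemma}\label{L:posts}
There is an integer $L=n^{o(1)}$ such that, with high probability, $P_{n,p}$ is a linear sum of orders on intervals of length at most $L$.
\end{lemma}

\begin{proof}
Let $N:=\lceil3p^{-2}\log n\rceil+1$. By considering paths with two edges, we see that two vertices at distance at least $N$ are incomparable with probability at most $(1-p^2)^{N-1}\leq n^{-3}$. With high probability there is no such incomparable pair. In that case, any vertex comparable to all vertices within distance $N$ is a post.

A vertex $x$ is below all of $x+1,\dots,x+N$ exactly when each $x+i$ receives an edge from $\{x,\dots,x+i-1\}$. This has probability $\prod_{i\leq N}(1-q^i)\geq\eta$. The corresponding event on the left is independent and has the same probability. Moreover, these two-sided events are independent for the centers of disjoint intervals of length $2N+1$.

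Take $L:=(2N+1)\lceil2\eta^{-2}\log n\rceil=n^{o(1)}$. In a given interval of length $L$, the probability that no such event occurs is at most $n^{-2}$. Hence with high probability every interval of length $L$ contains a post. Cutting after each post gives the decomposition.
\end{proof}

\subsection{Probability estimates for families of antichains}
The next lemma is a first-moment estimate of the kind used for the width in \cite{BE}. Here we allow several antichains, which may overlap.

\begin{lemma}\label{L:first}
Let $M,d,L$ be positive integers, and let $I>0$. The probability that some interval of length at most $L$ contains at most $M$ antichains of $P_{n,p}$, each of size at most $2d$, that cover at least $I$ pairs is at most
\[
n\,L^M\,2^{2M^2d+1}\,\eta^{-2M}\,q^{I}.
\]
\end{lemma}

\begin{proof}
Consider candidate sets $A_1,\dots,A_M$, some of which may be empty. Write their union as $W=\{w_1<\dots<w_m\}$, in the usual order of the integers, so that $m\leq2Md$. The family is determined by $w_1$, by the gaps $g_i:=w_{i+1}-w_i-1$, and by its {\it pattern}, which records for each $i$ the sets containing $w_i$. There are at most $2^{2M^2d+1}$ patterns. We fix one and sum over $w_1$ and the gaps.

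For each $i<m$, let $j(i)$ be the least index with $w_i\in A_{j(i)}$. Put
\[
u_i:=\big|A_{j(i)}\cap[1,w_i]\big|,\qquad u_i':=|A_{j(i)}|-u_i.
\]
These numbers depend only on the pattern, and $u_i'=0$ for at most $M$ values of $i$.

Suppose that all the $A_j$ are antichains. Then no covered pair is an edge. In addition, a vertex strictly between $w_i$ and $w_{i+1}$ cannot have neighbors in $A_{j(i)}$ on both sides. For different vertices outside $W$ these conditions involve disjoint sets of pairs, and none of those pairs lies inside $W$. Therefore
\[
\Prob\big(A_1,\dots,A_M\text{ are antichains}\big)\leq q^I\prod_{i<m}\Big(1-(1-q^{u_i})(1-q^{u_i'})\Big)^{g_i}.
\]

There are at most $n$ choices for $w_1$, and at most $L$ choices for each gap with $u_i'=0$. Summing each other gap over all nonnegative integers contributes
\[
\frac{1}{(1-q^{u_i})(1-q^{u_i'})}.
\]
Among the indices $i$ with a given value of $j(i)$, the numbers $u_i$ are distinct, and so are the numbers $u_i'$. The product of these contributions is thus at most $\eta^{-2M}$.
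\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{T:main}}
Fix $0<\varepsilon\leq1/2$, let $M$ be given by Theorem \ref{T:extremal}, and put $d:=\lceil(1+\varepsilon)d_*\rceil$. For large $n$ we have $d\geq M$.

Suppose that the conclusion of Lemma \ref{L:posts} holds and that $\dim P_{n,p}\geq d$. Then the order on some interval of length at most $L$ has dimension at least $d$. By Theorem \ref{T:extremal}, the event in Lemma \ref{L:first} occurs with $I=(1-\varepsilon)d^2$. Since $M$ is fixed, \eqref{E:scales} and \eqref{E:eta} show that each of $L^M$, $2^{2M^2d+1}$ and $\eta^{-2M}$ is $n^{o(1)}$. Hence
\[
\Prob\big(\dim P_{n,p}\geq d\big)\leq o(1)+n^{1-(1-\varepsilon)(1+\varepsilon)^2+o(1)}.
\]
The right-hand side tends to $0$, because $(1-\varepsilon)(1+\varepsilon)^2>1$. Since $\varepsilon$ may be taken arbitrarily small here and in Section \ref{S:lower}, Theorem \ref{T:main} follows. \qed

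\begin{thebibliography}{99}

\bibitem{AF} M. H. Albert and A. M. Frieze, \emph{Random graph orders}, Order \textbf{6} (1989), 19--30.

\bibitem{ABBJ} N. Alon, B. Bollob\'as, G. Brightwell, and S. Janson, \emph{Linear extensions of a random partial order}, Ann. Appl. Probab. \textbf{4} (1994), 108--123.

\bibitem{BE} A. Barak and P. Erd\H{o}s, \emph{On the maximal number of strongly independent vertices in a random acyclic directed graph}, SIAM J. Algebraic Discrete Methods \textbf{5} (1984), 508--514.

\bibitem{BHPT} C. Bir\'o, P. Hamburger, A. P\'or, and W. T. Trotter, \emph{Forcing posets with large dimension to contain large standard examples}, Graphs Combin. \textbf{32} (2016), 861--880.

\bibitem{BB} B. Bollob\'as and G. Brightwell, \emph{The dimension of random graph orders}, in: The Mathematics of Paul Erd\H{o}s II, Springer, Berlin, 1997, 51--69.

\bibitem{BM} K. Bringmann and K. Mahlburg, \emph{Improved bounds on metastability thresholds and probabilities for generalized bootstrap percolation}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3829--3859.

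\bibitem{EKT} P. Erd\H{o}s, H. A. Kierstead, and W. T. Trotter, \emph{The dimension of random ordered sets}, Random Structures Algorithms \textbf{2} (1991), 253--275.

\bibitem{GK} P. Gao and A. Kumar, \emph{The dimension of sparse random graph orders}, preprint, 2025.

\bibitem{Hir} T. Hiraguchi, \emph{On the dimension of orders}, Sci. Rep. Kanazawa Univ. \textbf{4} (1955), 1--20.

\bibitem{Tro75} W. T. Trotter, \emph{Inequalities in dimension theory for posets}, Proc. Amer. Math. Soc. \textbf{47} (1975), 311--316.

\bibitem{Tro92} W. T. Trotter, \emph{Combinatorics and Partially Ordered Sets: Dimension Theory}, Johns Hopkins University Press, Baltimore, 1992.

\end{thebibliography}

\end{document}
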